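# A Parameterized Algorithm for Far-Apart Paths in Planar Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Far-Apart Paths problem we are given a graph with nonnegative edge lengths, $k$ pairs of terminals and a number $d$. We must join each pair by a path so that any two of the paths are at distance more than $d$. We solve the problem on planar graphs in time $2^{O(k^2)}n^{O(1)}$, for arbitrary lengths and arbitrary $d$. To our knowledge, fixed-parameter tractability was previously known only for unit lengths, with $d$ as a second parameter. Our dependence on $k$ matches the best known for ordinary Planar Disjoint Paths. More generally, the algorithm finds paths no two of which meet a common member of a given family of connected regions.

## 1 Introduction

In the Far-Apart Paths problem we are given an undirected graph $G$ with nonnegative edge lengths, terminal pairs $(s_1,t_1),\dots,(s_k,t_k)$ and a number $d\ge 0$. We must find an $s_i$–$t_i$ path for each $i$ so that any two of these paths are at distance more than $d$. A path may come close to itself.

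With unit lengths, $d=0$ gives Disjoint Paths, which is fixed-parameter tractable (FPT) by the work of Robertson and Seymour [19]. The case $d=1$ is Induced Disjoint Paths, which is NP-complete already for $k=2$ [5]. Larger values of $d$ model spacing rules between wires, and routes that should not be cut by one local failure. Far-apart paths are also basic objects of coarse graph theory, where planar graphs have recently been studied closely [6, 18].

On planar graphs the problem is NP-complete when $k$ is unbounded [16]. For $d=0$, Schrijver [21] gave an $n^{O(k)}$-time algorithm, and Adler et al. [1] gave a $2^{2^{O(k)}}n^2$-time algorithm. Lokshtanov et al. [15] reached $2^{O(k^2)}n^{O(1)}$. Later work obtained linear dependence on $n$, kernels, and an extension to surfaces [7, 8, 23].

Much less is known for $d>0$. For $d=1$, Kobayashi [14] gave a polynomial-time algorithm for every fixed $k$, and Kawarabayashi and Kobayashi [13] gave an $f(k)n$-time algorithm. For general $d$ and unit lengths, the results of Golovach, Stamoulis and Thilikos [11, 12] give time $f(k,d)n^2$, also on a fixed surface. These results leave open whether the problem is FPT in $k$ alone. We prove that it is. Throughout, $n$ is the size of the input.

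**Theorem 1.1.** *Far-Apart Paths on planar graphs can be solved in time $2^{O(k^2)}n^{O(1)}$, where the edge lengths and $d$ are part of the input.*

We are not aware of an earlier $2^{\mathrm{poly}(k)}n^{O(1)}$ bound even for $d=1$.

We derive Theorem 1.1 from a statement that involves no metric. A *region* of a connected plane graph $G$ is a set of edges that forms a connected subgraph of the dual $G^*$. In Planar Region-Disjoint Paths we are given $G$, a list of regions and $k$ terminal pairs. We must join the pairs by vertex-disjoint paths so that no listed region contains edges of two of them. Regions are the standard model of geographically correlated network failures, for which polynomial-time algorithms are known when all paths join the same two vertices [4, 22].

**Theorem 1.2.** *Planar Region-Disjoint Paths can be solved in time $2^{O(k^2)}n^{O(1)}$.*

Both algorithms are deterministic and output the paths.

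**Corollary 1.3.**
1. *In a planar graph, paths joining $k$ given pairs that maximize the smallest pairwise distance can be found in time $2^{O(k^2)}n^{O(1)}$.*
2. *Theorem 1.1 and item 1 also hold for Euclidean distance in a connected plane straight-line graph with rational coordinates.*
3. *Given vertex sets $A,Z$ of a planar graph and a number $d$, one can decide in time $2^{O(k^2)}n^{2k+O(1)}$ whether there are $k$ paths from $A$ to $Z$ at pairwise distance more than $d$.*

Item 3 is the *metric Menger problem* of Baligács and MacManus, who asked whether it can be solved efficiently on planar graphs [3, Question 3.2]. For fixed $k$ and $d$ this follows from [12], and item 3 removes the restriction on $d$. Here an FPT algorithm is unlikely. For $A=Z$ in a grid, the problem contains Independent Set on axis-parallel unit squares, which is W[1]-hard [17]. We do not address the part of their question about minor-free graphs.

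**Known Techniques and Obstacles to Removing the Dependence on $d$.** The FPT algorithms above delete irrelevant vertices until the treewidth is small. Three things go wrong when $d$ is unbounded.

1. **The treewidth bound grows with $d$.** A vertex is known to be irrelevant only when it is surrounded by $f(k,d)$ cycles [11]. With edge lengths, a ball of radius $d$ can contain an arbitrarily large grid.
2. **Short curves can be crossed many times.** A region meets only one path, but that path may pass through it arbitrarily often.
3. **Paths cannot trade pieces.** Two pieces of one path may be close to each other, so a rerouting that gives them to different paths creates a conflict.

**Our Methods.** We measure a curve by the number of regions needed to cover it. We record its crossings with a solution as a word in a free product of groups of order two, so repeated crossings by one path cancel. A solution then becomes a Lipschitz map into a tree. We carry out all reroutings on such maps, which handles the conflicts between paths automatically.

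We use several earlier techniques. Testing one homology class at a time is due to Schrijver [21]. Restricting the test to $2^{O(k^2)}$ classes, by means of a backbone, rings and winding numbers, is due to Lokshtanov et al. [15]. Rerouting inside a ring goes back to Ding, Schrijver and Seymour [10] and Cygan et al. [9]. We also use the even-window argument of Schaefer and Štefankovič [20] and a variant of Arora's patching lemma [2]. We prove the versions that we need. The main new ingredient is an irrelevant edge lemma for arbitrary regions (Lemma 4.3), which plays the role that the theorem of Adler et al. [1] plays for $d=0$.

## 2 Overview

**Cost.** The cost of a curve is the least number of parts into which it can be cut so that each part crosses edges of only one region. The word that a solution spells along a curve is no longer than the cost of the curve.

**Irrelevant Edges.** Suppose that the ball of radius $L=O(k2^k)$ around an edge does not separate the terminals. If no solution avoids the edge, we find a long band crossed by more than $2^k$ parallel subpaths of a solution. We reconnect some of them inside the band and discard others. This contradicts an extremal choice of the solution (Section 4).

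**The Backbone.** After such edges are removed, every face is close to a cheap cycle that separates the terminals. The sphere can then be cut into discs along $O(k)$ curves. All of them are cheap, except for one curve across each of $O(k)$ rings (Section 5).

**Patterns.** The words of a solution along these curves form its pattern. Up to twisting the rings, only $2^{O(k^2)}$ patterns occur (Section 6). For each ring it suffices to try $2^{O(k)}$ twists (Section 7). Each remaining pattern is tested in time polynomial in its size and $n$ (Section 8).

## 3 Preliminaries

**Instances.** We draw $G$ and $G^*$ on the sphere and assume $k\ge2$. For each of the $2k$ terminals we attach a new leaf that takes over its role. The dual of the new edge is a *terminal loop*, and it is based at a *terminal face*. For every vertex, we add the set of its incident edges to the list of regions. Each edge is *live* or *dead*, and solutions may use only live edges. Initially all edges are live.

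**Curves.** Curves avoid $V(G)$, have their ends in faces, and cross edges transversally and finitely often. A curve traces a walk in $G^*$, and we identify the two when only the crossings matter. Homotopies take place in the sphere minus the terminals.

A *step* is a curve such that all live edges that it crosses lie in one region. The *cost* of a curve is $0$ if it crosses no live edge. Otherwise it is the least number of steps into which the curve can be cut. Passing to a subcurve or erasing a closed subcurve does not increase the cost.

From now on, the *distance* $\mathrm{dist}(x,y)$ between two faces is the least cost of a curve joining them. Distances and cheapest walks can be computed in polynomial time, in $G^*$ or in any subgraph of it.

We twice use the fact that a set of $2k$ elements has fewer than $4k$ pairwise non-crossing bipartitions into nonempty parts.

**Words.** Let $\Gamma=\langle g_1,\dots,g_k\mid g_i^2=1\rangle$. We call the generators *colors*. Each $a\in\Gamma$ is represented by a unique word with no two equal consecutive letters, and $|a|$ denotes the length of this word. The Cayley graph $T$ of $\Gamma$, with edges $\{a,ag_i\}$, is a tree. Its metric is $d_T(a,b)=|a^{-1}b|$, and left multiplication is an isometry.

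**Definition 3.1 (Weak Solution).** A *weak solution* assigns colors to some live edges so that no region contains two different colors, and the edges of color $g_i$ have odd degree exactly at $s_i$ and $t_i$.

Every solution is a weak solution, and every weak solution contains a solution. Since regions are connected in $G^*$, the first condition says exactly that no step crosses two different colors.

The *word* of a curve is the product of the colors that it crosses. The word around a non-terminal vertex is $1$. Hence homotopic curves with the same ends have the same word. The length of the word is at most the cost of the curve.

**Observation 3.2.** *Let $\varphi$ assign elements of $\Gamma$ to the oriented edges of $G^*$, with inverse values on opposite orientations. Suppose that*
1. *$\varphi=1$ on dead edges;*
2. *the product along every step has length at most $1$; and*
3. *the product around each non-terminal vertex of $G$ is $1$, and the products around $s_i$ and around $t_i$ are conjugate to $g_i$.*

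*Then $\varphi$ is a weak solution.*

*Proof.* A single dual edge is a step, so each value is $1$ or a color. If a step crossed two colors, then a subcurve of it would have a word of length $2$. Thus each vertex sees at most one color, and condition 3 gives the required parities. ∎

We also need a standard extension property of trees.

**Proposition 3.3.** *Let $M$ be a finite metric space with integer distances. Every $1$-Lipschitz map from a nonempty subset of $M$ to the vertices of a tree extends to a $1$-Lipschitz map on $M$.*

*Proof.* Add one point at a time. Its image must lie in finitely many balls of the tree, which pairwise intersect by the triangle inequality. Pairwise intersecting subtrees have a common vertex. ∎

## 4 Preprocessing by Removing Irrelevant Edges

Put $\lambda=24k(2^k+3)$ and $L=2\lambda$. For a face $x$, let $N(x)$ be the set of faces at distance at most $L$ from $x$.

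**Definition 4.1 (Good Instance).** A face $x$ is *insulated* if every closed curve that visits only faces of $N(x)$ is contractible. An instance is *good* if no face is insulated.

**Lemma 4.2.** *Given a face $x$, one can in polynomial time either certify that $x$ is insulated, or find a cycle of $G^*$ in $N(x)$ that has cost at most $2L+1$ and has terminals on both sides.*

*Proof.* Choose a cheapest walk $W_y$ from $x$ to each $y\in N(x)$. For each dual edge $yz$ with both ends in $N(x)$, test whether $W_y\cdot yz\cdot W_z^{-1}$ is contractible. This is a word problem in a free group. If all these walks are contractible, then $x$ is insulated.

Otherwise we have a non-contractible closed walk of cost at most $2L+1$. A repeated vertex splits it into a closed subwalk and the remainder. Neither costs more, and one of them is non-contractible. Repeating this, we reach a non-contractible cycle, which has terminals on both sides. ∎

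The main result of this section is the following.

**Lemma 4.3 (Irrelevant Edge).** *Let $e$ be a live edge on the boundary of an insulated face $x$. If there is a solution, then there is one that avoids $e$.*

**Corollary 4.4.** *In polynomial time, one can obtain an equivalent good instance by declaring some edges dead.*

*Proof.* Apply Lemma 4.3 for as long as possible. Terminal faces are never insulated, so the terminal edges stay live. Suppose that an insulated face $x$ remains, and follow a dual walk from $x$ up to its first live edge. The face $y$ just before that edge has $N(y)=N(x)$, so the lemma still applies, a contradiction. ∎

For the rest of the section, suppose that a solution exists and that every solution uses $e$. Call an edge *far* if one of its faces is at distance at least $L$ from $x$. Call a solution *optimal* if it has as few far edges as possible, and fix an optimal solution $\mathcal P$. We will construct a solution with fewer far edges.

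### 4.1 Finding a Long Band

For $y\in N(x)$, define the *label* $h(y)$ as the word of a curve from $x$ to $y$ within $N(x)$. This is well defined because $x$ is insulated. Note that $|h(y)|\le\mathrm{dist}(x,y)$.

**Lemma 4.5.** *Some face $y$ satisfies $|h(y)|=\mathrm{dist}(x,y)=\lambda$.*

*Proof.* Suppose not. A cheapest curve from $x$ to a face at distance at least $\lambda$ passes through a face at distance exactly $\lambda$. Hence $|h(y)|\le\mathrm{dist}(x,y)-1$ for all $y\in N(x)$ at distance at least $\lambda$.

Let $h'(y)$ be the longest prefix of $h(y)$ of length at most $\max(0,\mathrm{dist}(x,y)-1)$. Then $h'$ differs from $h$ only at distance less than $\lambda$. Give each dual edge $yz$ within $N(x)$ the value $h'(y)^{-1}h'(z)$, and keep all other values.

A step through a face whose label changed stays in $N(x)$. The old labels of its ends are equal or adjacent, and their distances from $x$ differ by at most $1$. So the new labels are also equal or adjacent. Labels still agree across dead edges, and the products around vertices are unchanged up to conjugation. By Observation 3.2 we have a weak solution. Both faces of $e$ have the new label $1$, so it avoids $e$, a contradiction. ∎

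Let $\gamma$ be a path of $G^*$ from $x$ to this face $y$, cut into $\lambda$ steps. The labels $z_0,\dots,z_\lambda$ at the ends of the steps form a path in $T$. All labels on the $i$-th step lie in $\{z_{i-1},z_i\}$.

Remove a thin open disc around $\gamma$ from the sphere, and call the remaining closed disc $\Delta$. Its boundary consists of two parallel copies of $\gamma$, joined at two *tips*.

A *band* is a closed disc $B\subseteq\Delta$ without terminals whose boundary consists of four consecutive arcs: the *top*, a *wall*, the *bottom*, and another *wall*. We require that the top and the bottom each lie in a copy of $\gamma$, and that the walls avoid $\mathcal P$. Every component of $\mathcal P\cap B$ is an arc. It is a *strand* if it joins the top to the bottom, and a *finger* otherwise.

**Lemma 4.6.** *There is a band $B$ with at least $2^k+2$ strands such that every curve in $B$ from the top to the bottom leaves $N(x)$.*

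*Proof.* The complement of $\mathcal P$ in the sphere is connected. So it contains a simple curve $\beta$, transversal to $\partial\Delta$, that starts and ends on $\gamma$ and visits points of $\gamma$ with each of the labels $z_0,\dots,z_\lambda$. The label is constant on each part of $\beta$ inside the removed disc.

Let $\mathcal A$ be the set of components of $\beta\cap\Delta$ whose ends have different labels. These arcs are disjoint, and every $z_i$ is the label of an end of one of them. Each arc of $\mathcal A$ has terminals on both sides in $\Delta$. Otherwise it would be homotopic to a subarc of $\partial\Delta$, and since its word is $1$, its ends would have equal labels.

Thus the arcs induce fewer than $4k$ bipartitions of the terminals. Arcs that induce the same bipartition are linearly ordered, and consecutive ones bound a rectangle without terminals. Split each such class at the rectangles that contain a tip. This gives fewer than $12k$ groups. The ends of the arcs in one group lie on two opposite sides of a rectangle, each contained in a copy of $\gamma$.

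There are fewer than $24k$ such sides, so one of them carries ends with at least $2^k+3$ different labels. Choose two arcs whose ends on that side have labels $z_i$ and $z_j$ with $|i-j|\ge2^k+2$. They are the walls of a band $B$ whose top lies on that side. The word of the top has length $|i-j|$, and it equals the product of the colors of the strands. This gives the bound on the number of strands.

Finally, suppose that a curve in $B$ joins the top to the bottom within $N(x)$. Extend it along the top and the bottom so that it joins the ends of a wall. Its word is $1$, since it is homotopic to the wall. It also lies in $N(x)$, so the ends of the wall have equal labels, a contradiction. ∎

Fix this band. Its *cells* are the components of $B\setminus G$. For a cell, let $r$ be the least cost of a curve in $B$ from the cell to the top. Define $r'$ in the same way for the bottom. The following properties are symmetric in the top and the bottom.

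- **(B1)** Every cell lies in a face at distance at most $\lambda+\min(r,r')$ from $x$.
- **(B2)** Every cell has $r+r'>\lambda$.
- **(B3)** Every strand contains a far edge, and both cells at this edge have $r,r'\ge\lambda-1$.

Property (B1) is immediate, and (B2) follows from Lemma 4.6. For (B3), take a curve that runs closely alongside the strand. It visits a face at distance more than $L$ from $x$. This face is within distance $1$ of a face of some edge of the strand, so that edge is far. Both faces of the edge are at distance at least $L-1$ from $x$. Hence the edge does not cross $\gamma$, so it lies entirely in $B$, and (B1) gives the bound on $r$ and $r'$.

### 4.2 Shortening the Fingers

Each finger, together with a subarc of the top or the bottom, bounds a closed disc in $B$. We call the maximal such discs *pockets*. They are disjoint from each other and from the strands.

**Lemma 4.7.** *There is an optimal solution $\mathcal P'$ such that $\mathcal P'\cap B$ consists of the strands of $\mathcal P$ and of arcs inside the pockets. Every cell that borders one of the latter arcs has $r\le2$ or $r'\le2$.*

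*Proof.* Consider a pocket at the top, bounded by a finger $F$ of color $c$. On the top, the labels just before and just after the pocket are equal. So the top crosses the same edge of $T$ at both ends of $F$, and both ends lie on the same step of $\gamma$. It follows that every arc of $\mathcal P$ in the pocket has color $c$.

Call a cell of the pocket *odd* if an odd number of these arcs, counting $F$, separate it from the rest of $B$. Let $U$ be the set of odd cells with $r\ge2$, and consider the edges that have a cell of $U$ on exactly one side. They are live, they lie entirely in the pocket, and they have even degree at every vertex. Replace the color class of $c$ by its symmetric difference with these edges.

A step that crosses a newly colored edge visits $U$, and from there it cannot reach the top within $B$. So it either stays in the pocket or crosses $F$. In both cases it crosses no color other than $c$. Hence we still have a weak solution. Every colored edge in the pocket now borders an odd cell with $r\le1$, so both of its sides have $r\le2$.

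Treat all pockets in turn, using $r'$ for those at the bottom. Let $\mathcal P'$ be a solution contained in the resulting weak solution. By (B1) we added no far edge. Hence $\mathcal P'$ is optimal and contains all far edges of $\mathcal P$. Each strand is still a component of the weak solution within $B$, so by (B3) it is contained in $\mathcal P'$. ∎

### 4.3 Rerouting in the Band

*Proof of Lemma 4.3.* We modify $\mathcal P'$ in four stages.

**Choosing a window.** We choose $m\le2^k$ consecutive strands, called the *window*, among which every color occurs an even number of times.

- *Case (a).* If two consecutive strands have the same color, they form the window.
- *Case (b).* Otherwise, consider the $2^k$ strands that follow the first one. Two of the $2^k+1$ prefixes of this sequence have the same vector of color parities, and their difference is the window. It contains neither the first nor the last strand of $B$.

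Let the window strands be $S_1,\dots,S_m$ in order, with colors $c_1,\dots,c_m$. Note that $m\ge2$.

**Discarding pieces.** This stage is the argument of [20]. Removing the window strands cuts each path into an odd number of *pieces* $Q_0,Q_1,\dots,Q_{2t}$. We keep the pieces of even index and discard the others. The pieces at the terminals are kept, and each window strand has a kept piece at exactly one of its ends.

Put $(a_j,b_j)=(c_j,1)$ if this is the top end of $S_j$, and $(a_j,b_j)=(1,c_j)$ otherwise. By exchanging the top and the bottom if necessary, we may assume $b_1=1$. We claim that
$$a_1\cdots a_m=b_1\cdots b_m. \tag{1}$$

Take the part of $B$ from $S_1$ to $S_m$ and remove small neighborhoods of the pockets. The result is a disc that meets $\mathcal P'$ exactly in the window strands. The discarded pieces are disjoint arcs in the complementary disc. So their ends form a non-crossing matching of equal colors, and the cyclic word of these ends is $1$. The discarded top ends spell $b_1\cdots b_m$, and the discarded bottom ends spell $a_1\cdots a_m$. This proves (1).

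**Reconnecting the pieces.** For $0\le j\le m$ and integers $\rho\ge0$, set
$$\psi(j,\rho)=\begin{cases}a_1\cdots a_j&\text{if }\rho\le3\text{ or }j\in\{0,m\},\\ b_1\cdots b_j&\text{if }\rho\ge m+3\text{ or }j\in\{0,m\}.\end{cases}$$
By (1), the two cases agree where they overlap.

This partial map is $1$-Lipschitz for the $\ell_\infty$-metric. Two values from the same case are at distance at most $|j-j'|$. Two points that share no case differ by at least $m$ in $\rho$, and their values are at distance at most $m$, because exactly $m$ of the elements $a_i,b_i$ differ from $1$. By Proposition 3.3, applied to the rows $3\le\rho\le m+3$, we extend $\psi$ to all $(j,\rho)$. In case (a) we take all values in $\{1,c_1\}$.

For a cell, let $f\in\{0,\dots,m\}$ be the number of window strands that precede it, and put $\Psi=\psi(f,r)$. Call the cell *active* if $0<f<m$ and $3<r<m+3$. The new coloring consists of the kept pieces and of the parts of edges in $B$ across which $\Psi$ changes. Each such part is colored by the letter by which $\Psi$ changes.

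Between two inactive cells, $\Psi$ changes only across a window strand $S_j$. There it changes by $a_j$ near the top and by $b_j$ near the bottom. A cell that touches $\partial B$ or borders a piece is inactive, by Lemma 4.7 and (B2). So the new parts do not overlap the pieces, and they reach $\partial B$ exactly at the ends of the kept pieces. Thus we have colored whole edges.

These edges are live, since $f$ and $r$ do not change across dead edges. Around a vertex inside $B$, the values of $\Psi$ form a closed walk in $T$, which uses every color an even number of times. Hence the parity condition of Definition 3.1 holds.

**Checking the regions.** Let $\sigma$ be a step. If $\sigma$ visits no active cell, then every colored edge that it crosses had the same color in $\mathcal P'$. Otherwise, let $\sigma'$ be a maximal subcurve of $\sigma$ in $B$ that visits an active cell. On $\sigma'$ we have $3\le r\le m+3$. So $\sigma'$ meets neither the top, nor the bottom, nor an arc of $\mathcal P'$ in a pocket.

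In case (a), all new colors are $c_1$. If $\sigma'$ crosses a window strand, then $\sigma$ crosses no other color of $\mathcal P'$. If it does not, then $\sigma=\sigma'$ lies between the two window strands and crosses no piece. Either way, $\sigma$ crosses only $c_1$.

In case (b), consecutive strands have different colors. So $\sigma'$ crosses at most one strand, which belongs to the window. It therefore cannot reach a wall, and $\sigma=\sigma'$ crosses no piece. Both $f$ and $r$ vary by at most $1$ along $\sigma$. Hence the values of $\Psi$ on $\sigma$ lie in one edge of $T$, and $\sigma$ crosses at most one color.

We have obtained a weak solution. By (B1), no edge at an active cell is far. The far edge of $S_1$ given by (B3) has lost its color, because $b_1=1$. So a solution contained in this weak solution has fewer far edges than $\mathcal P'$, a contradiction. ∎

## 5 Construction of the Backbone

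From now on the instance is good. Put $\ell=6L+2=2^{O(k)}$. In a subgraph $X$ of $G^*$, the *nodes* are the vertices of degree at least $3$. The *branches* are the paths and cycles into which the nodes cut $X$.

**Lemma 5.1.** *In polynomial time, one can compute a connected subgraph $X$ of $G^*$ (the backbone) and $t<4k$ disjoint closed annuli $A_1,\dots,A_t$ (the rings) with the following properties.*
1. *$X$ contains all terminal loops and has $O(k)$ nodes and branches.*
2. *Each $A_j$ contains no terminal. It is bounded by two cycles $C_j,C_j'$ of $X$, each of cost at most $\ell$ from any starting point.*
3. *The only part of $X$ in the interior of $A_j$ is a branch $\eta_j$ from $C_j$ to $C_j'$.*
4. *Every branch other than $\eta_1,\dots,\eta_t$ has cost at most $\ell$.*

*Proof.* **Step I: Cycles.** Choose a maximal set of faces that are at distance more than $2L$ from each other and from all terminal faces. For each of them, take the cycle given by Lemma 4.2. These cycles are pairwise disjoint and avoid the terminal faces. Every face is within distance $3L$ of one of these cycles or of a terminal face.

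**Step II: Rings.** The cycles induce fewer than $4k$ bipartitions of the terminals. Cycles that induce the same bipartition are nested, and we call the first and the last of them *extreme*. If these two are distinct, they bound a ring, which contains no terminal. Any chosen cycle inside a ring induces the bipartition of that ring. Hence the rings are disjoint.

In each ring, choose a path $\eta_j$ of $G^*$ that joins the two boundary cycles and is internally disjoint from them. Let $X$ initially consist of the terminal loops, the extreme cycles and the paths $\eta_j$. It has $O(k)$ components.

**Step III: Connections.** Let $Y$ be obtained from $G^*$ by deleting everything in the interiors of the rings. Then $X\cup Y$ is connected. A walk cannot enter a ring without meeting $X$. So each vertex of $Y$ is joined to a component of $X$ by a walk in $Y$ of cost at most $3L$. Assign the vertex to such a component, and assign the vertices of $X$ to their own components.

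If $X$ is disconnected, then some edge of $Y$ has its ends assigned to different components. This gives a walk in $Y$ of cost at most $6L+1$ between two components. Shorten it to a path that joins two components and is internally disjoint from $X$, and add this path to $X$. After $O(k)$ repetitions, $X$ is connected and has all four properties. ∎

Since $X$ is connected, its faces are discs. Exactly $2k$ of them are bounded by a terminal loop and contain a terminal. We call the other faces *empty*.

## 6 Enumeration of Patterns up to Twisting

**Definition 6.1 (Pattern).** A *pattern* $w$ assigns an element of $\Gamma$ to each oriented branch, with inverse values on opposite orientations. The loops of $s_i$ and $t_i$ must receive $g_i$, and the product around each empty face must be $1$. A pattern is *feasible* if it lists the words of the branches in some weak solution.

Let $u_j$ be the product of $w$ around $C_j$, starting at the first vertex of $\eta_j$. For $\nu\in\mathbb Z^t$, the *twist* $w^\nu$ is obtained by replacing each $w(\eta_j)$ with $u_j^{\nu_j}w(\eta_j)$. This only conjugates the product around the face inside $A_j$, so $w^\nu$ is again a pattern.

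An *arc system* consists of $k$ disjoint simple arcs, the $i$-th of which joins $s_i$ to $t_i$ and has color $g_i$. The arcs need not lie in $G$. They must avoid the nodes, cross the branches transversally, and cross each terminal loop exactly once in total. Reading colors along the branches gives the pattern of an arc system. Every solution is an arc system.

**Lemma 6.2.** *The pattern of every solution is a twist of the pattern of an arc system that crosses each branch $O(k\ell)$ times.*

*Proof.* We first show that three consecutive crossings of a branch by the same arc can be replaced by one crossing. This does not change the pattern, since $c^3=c$.

Take a thin rectangle around the three crossings, with upper ends $1,2,3$ and lower ends $1',2',3'$. Inside it, we may join two neighboring upper ends, join two neighboring lower ends, and join the two remaining ends. We need a choice that leaves the arc in one piece. Orient the arc, and regard it as a cycle by identifying its endpoints.

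If two neighboring crossings have the same direction, join their upper ends and join their lower ends. This reverses a part of the cycle and keeps it connected. Otherwise the directions alternate. Let $\pi$ be the cyclic permutation that sends each of the three crossings to the next one along the cycle. The choices $\{12,\,2'3',\,31'\}$ and $\{23,\,1'2',\,13'\}$ connect entries to exits by the two $3$-cycles. Take the one equal to $\pi$. Since $\pi^2$ is a $3$-cycle, the result is connected.

Start with the solution and apply this operation exhaustively. Each step is crossed by only one arc. So afterwards every branch other than the $\eta_j$ has at most $2\ell$ crossings. In particular, the boundary of each ring has $O(k\ell)$ crossings.

Now consider a ring $A_j$. It contains a simple curve from $C_j$ to $C_j'$ that avoids the arc system. Indeed, if some subarc traverses the ring, we follow it closely. If none does, then all subarcs cut off discs, and what remains is connected and meets both cycles. Extend this curve alongside $C_j$ and $C_j'$ to a simple curve $\eta'$ with the same ends as $\eta_j$. It has $O(k\ell)$ crossings.

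Cutting $A_j$ along $\eta'$ or along $\eta_j$ gives a disc. Hence some homeomorphism of $A_j$ fixes its boundary and maps $\eta'$ to $\eta_j$. Apply it to the arc system. Now $\eta_j$ has $O(k\ell)$ crossings, and its word is the old word of $\eta'$. Since $\eta_j$ is homotopic to $C_j^{\nu_j}\eta'$ for some integer $\nu_j$, the old word of $\eta_j$ is $u_j^{\nu_j}$ times the new one. We do this in every ring. ∎

We count the remaining patterns as in [15, 21].

**Lemma 6.3.** *Given $X$, one can compute in time $2^{O(k^2)}n^{O(1)}$ a list $\mathcal L$ of $2^{O(k^2)}$ patterns, with words of length $2^{O(k)}$, such that the pattern of every solution is a twist of a member of $\mathcal L$.*

*Proof.* Take an arc system from Lemma 6.2. View each empty face as a polygon whose sides are occurrences of branches. The arc system meets it in disjoint chords. If some chord has both ends on one side, push an innermost such chord across that branch. This removes two crossings and preserves the pattern. So we may assume that every chord joins two different sides.

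For each face and each pair of its sides, record the number of chords between them. The pairs with a nonzero number form an outerplanar graph on the sides of the face. So there are $O(k)$ such pairs over all faces, and the number of possible records is $k^{O(k)}(k\ell)^{O(k)}=2^{O(k^2)}$.

Since chords do not cross, a record determines their order along every side, and hence how they are glued across the branches. For each record we perform this gluing. If the result is an arc system, we add its pattern to $\mathcal L$. ∎

## 7 Reducing the Winding Number in a Ring

**Lemma 7.1.** *Given $w\in\mathcal L$ and $j\le t$, one can compute in time $2^{O(k)}n^{O(1)}$ a set $I_j(w)$ of $O(\ell)$ integers, each of absolute value $2^{O(k)}n$, with the following property. If $w^\nu$ is feasible, then it remains feasible when $\nu_j$ is replaced by a suitable element of $I_j(w)$.*

*Proof.* Write $A,C,C',\eta,u$ for $A_j,C_j,C_j',\eta_j,u_j$. If $u^2=1$, take $I_j(w)=\{0,1\}$.

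Otherwise $u$ is conjugate to a cyclically reduced word of length $p\ge2$. Left multiplication by $u$ then translates a two-way infinite path of $T$, its *axis*, by $p$. Identify the axis with $\mathbb Z$ so that $u$ adds $p$. For $g\in\Gamma$, let $\pi(g)$ be the nearest vertex of the axis, and let $o(g)$ be the distance to it. Then
$$\pi(ug)=\pi(g)+p\qquad\text{and}\qquad d_T(g,ug)=p+2o(g).$$

Let $H$ be the subgraph of $G^*$ drawn in $A$, and let $\tilde H$ be its lift to the universal cover of $A$. Let $\tau$ be the deck transformation corresponding to $C$. Fix a lift of $\eta$, with ends $v$ and $v'$. Call a map from $V(\tilde H)$ to a tree *Lipschitz* if the ends of every walk are mapped to vertices whose distance is at most the cost of the walk.

**A reference function.** A *reference function* is a Lipschitz map $q\colon V(\tilde H)\to\mathbb Z$ with $q(\tau y)=q(y)+p$. It is determined by one value for each vertex of $H$.

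To find one, consider for each region the components of the subgraph of $H$ formed by the edges of that region and the dead edges. If such a component contains a cycle that winds around $A$, then no $q$ exists, because $p\ge2$. Otherwise each pair of vertices in a component gives two difference constraints, and so does each dead edge. The Bellman–Ford algorithm finds an integer solution or shows that none exists.

Suppose that a weak solution has pattern $w^\nu$. Let $h(y)$ be the word of a walk in $\tilde H$ from $v$ to $y$. Then $h$ is Lipschitz and $h(\tau y)=uh(y)$, so $\pi\circ h$ is a reference function. Hence, if no reference function exists, we may take $I_j(w)=\emptyset$. Otherwise we fix the computed function $q$.

**The winding number.** The function $\delta=\pi\circ h-q$ is invariant under $\tau$. Along any walk it changes by at most twice the cost. Define
$$\omega=\delta(v')-\delta(v)=\pi(w(\eta))-\pi(1)-q(v')+q(v)+\nu_jp .$$
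The last expression depends only on $w$, $q$ and $\nu_j$. Let $I_j(w)$ be the set of values of $\nu_j$ for which $|\omega|<p+8\ell$. This set has size $O(\ell)$. Its elements are as small as claimed, because $|q(v')-q(v)|$ is at most the number of edges of $\eta$.

It remains to show that if $\omega\ge p+8\ell$, then we can decrease $\nu_j$ by one. The case $\omega\le-(p+8\ell)$ is symmetric.

**Flattening.** Let $s(y)$ be the least cost of a walk in $\tilde H$ from $y$ to the lift of $C\cup C'$. For $y$ on this lift we have $d_T(h(y),uh(y))\le\ell$, and so $o(h(y))\le\ell/2$. Obtain $h_1(y)$ by moving $h(y)$ towards the axis until its distance from the axis is at most $\max(0,\ell-s(y))$.

The map $h_1$ is Lipschitz. Indeed, two equal or adjacent vertices of $T$ either both lie on the axis or lie on a common shortest path to it, and $s$ changes by at most $1$ along a step. Moreover, $h_1=h$ where $s\le1$, and $h_1=\pi\circ h$ where $s\ge\ell$.

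**Unwinding.** Put $\theta=\delta(v)+4\ell$ and define
$$h_2(y)=\begin{cases}h_1(y)&\text{if }\delta(y)\le\theta,\\ \text{the axis vertex }q(y)+\theta&\text{if }\theta<\delta(y)<\theta+p,\\ u^{-1}h_1(y)&\text{if }\delta(y)\ge\theta+p.\end{cases}$$
All vertices within cost $\ell$ of the lift of $C$ fall under the first case. All vertices within cost $\ell$ of the lift of $C'$ fall under the third.

We claim that $h_2$ is Lipschitz. The ends of a dead edge agree in $h$, $q$ and $s$, and hence in $h_2$. Consider the ends of a step. If one of them has $s<\ell$, then both fall under the first case or both fall under the third, and the claim follows from the one for $h_1$. Otherwise, at both ends $h_2$ is the median of $\pi\circ h-p$, $\ q+\theta$ and $\pi\circ h$. A median of integer-valued Lipschitz functions is Lipschitz.

Since $h_2(\tau y)=uh_2(y)$, the values $h_2(y)^{-1}h_2(z)$ are well defined on the edges $yz$ of $H$. Keep the old values outside $H$. If a step is not contained in $H$, then each of its maximal subwalks in $H$ touches $C$ or $C'$. On a lift of such a subwalk, $h_2=h$ throughout or $h_2=u^{-1}h$ throughout. So the values on this step are unchanged, and for the same reason so are the values on $C$ and $C'$. The walk around a vertex of $G$ inside $A$ lifts to a closed walk, so its product is $1$.

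By Observation 3.2 we have a weak solution. The word of $\eta$ has been multiplied on the left by $u^{-1}$, and all other branches keep their words. ∎

## 8 Reconstruction of a Solution from a Pattern

We need the following analogue for $\Gamma$ of Schrijver's cohomology feasibility algorithm [21]. Its proof, which follows his method, is in Appendix A.

**Lemma 8.1.** *Let $F$ be a finite set and $y_0\in F$. Suppose we are given constraints of the form $|f(y)^{-1}g\,f(z)|\le c$, with $y,z\in F$, $g\in\Gamma$ and $c\in\{0,1\}$, whose pairs $yz$ form a connected graph on $F$. In polynomial time, one can find a map $f\colon F\to\Gamma$ with $f(y_0)=1$ that satisfies them, or decide that none exists.*

**Lemma 8.2.** *Given a pattern $w$, one can either find a solution or correctly report that $w$ is not feasible, in time polynomial in $n$ and the total length of the words of $w$.*

*Proof.* We first define values $\varphi$ on the oriented edges of $G^*$. The first edge of each branch receives the word of the branch, and its other edges receive $1$. Extend $X$ to a connected spanning subgraph of $G^*$ without creating new cycles, and give the added edges the value $1$.

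Each remaining edge is a chord of a face of this subgraph, and the product around that face is $1$. Give the edge the product along the boundary of the face between its two ends. Then $\varphi$ satisfies condition 3 of Observation 3.2.

Fix a node $y_0$. For $f\colon V(G^*)\to\Gamma$, put $\varphi^f(yz)=f(y)^{-1}\varphi(yz)f(z)$. This assignment also satisfies condition 3.

Suppose that a weak solution $\chi$ has pattern $w$. Every closed walk at $y_0$ is homotopic to a walk in $X$, so $\varphi$ and $\chi$ give it the same product. Hence $f(y)=\varphi(W)^{-1}\chi(W)$ does not depend on the choice of the walk $W$ from $y_0$ to $y$. This map satisfies $f(y_0)=1$ and $\varphi^f=\chi$.

We now impose constraints on $f$. For each dead edge, we require its value under $\varphi^f$ to be $1$. For each region and any two of its edges, possibly equal, we fix a dual walk of linear length in the region that contains both. We require the product of $\varphi^f$ along each subwalk of it to have length at most $1$.

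These polynomially many constraints have the form required by Lemma 8.1. As in Observation 3.2, they hold exactly when $\varphi^f$ is a weak solution. If they can be satisfied, we output a solution contained in $\varphi^f$. Otherwise $w$ is not feasible. ∎

## 9 The Algorithm

### 9.1 Description

**Step I: Preprocessing.** Compute an equivalent good instance (Corollary 4.4).

**Step II: Backbone.** Compute $X$ and the rings (Lemma 5.1).

**Step III: Patterns.** Compute $\mathcal L$ (Lemma 6.3) and the sets $I_j(w)$ for all $w\in\mathcal L$ (Lemma 7.1).

**Step IV: Testing.** Apply Lemma 8.2 to $w^\nu$ for every $w\in\mathcal L$ and every $\nu\in I_1(w)\times\dots\times I_t(w)$. Output the first solution found. If none is found, reject.

### 9.2 Analysis

*Proof of Theorem 1.2.* Steps I and II take polynomial time, and Step III takes time $2^{O(k^2)}n^{O(1)}$. Step IV tests $2^{O(k^2)}\cdot O(\ell)^{4k}=2^{O(k^2)}$ patterns, each in time $2^{O(k)}n^{O(1)}$.

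Any output is a solution of the input instance. Conversely, suppose that the input has a solution. Then so does the good instance. By Lemma 6.3, the pattern $w^\nu$ is feasible for some $w\in\mathcal L$ and $\nu\in\mathbb Z^t$. By applying Lemma 7.1 to each ring in turn, we may assume that $\nu_j\in I_j(w)$ for all $j$. Step IV tests this pattern and therefore finds a solution. ∎

*Proof of Theorem 1.1.* Treat each component of $G$ separately, and reject if the two terminals of some pair lie in different components. Attach the new terminal leaves by edges of length $0$, so that every path of a solution has an edge.

For any two vertices $u,v$ whose distance under the edge lengths is at most $d$, fix a shortest $u$–$v$ path $Q$. Let $R_Q$ be the set of edges with an end on $Q$. The edges at one vertex form a closed walk in $G^*$, and consecutive vertices of $Q$ share an edge. So $R_Q$ is a region.

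If two paths contain $u$ and $v$ respectively, then both have an edge in $R_Q$. Conversely, if two paths have edges in $R_Q$, then both meet $Q$, so they are at distance at most $d$. We apply Theorem 1.2 to these regions. ∎

*Proof of Corollary 1.3.* For item 1, try as $d$ each distance between two vertices. For item 3, try all choices of the $2k$ endpoints.

For item 2, take any two edges at Euclidean distance at most $d$, and join them by a shortest segment. The edges that meet this segment form a region, and any two of them are at distance at most $d$. Apply Theorem 1.2 to these regions. To maximize the spacing, try as $d$ each distance between two edges, comparing squared distances. ∎

## A Solving Distance Constraints in the Tree

*Proof of Lemma 8.1.* Call $f$ *valid* if it satisfies the constraints and $f(y_0)=1$. By connectivity, a valid $f$ has $|f(y)|\le K$ for all $y$, where $K$ is the sum of $|g|+c$ over all constraints.

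**Clauses.** An *atom* is a statement "$a$ is a prefix of $f(y)$" with $a\ne1$. A *half-tree* is a component of $T$ minus an edge. For a half-tree $U$, the statement $f(y)\notin U$ is an atom if $1\in U$, and is the negation of an atom otherwise.

A constraint says that $d_T(f(y),gf(z))\le c$. It is equivalent to the set of clauses
$$f(y)\notin U\quad\text{or}\quad f(z)\notin g^{-1}V,$$
where $U,V$ range over all pairs of half-trees at distance more than $c$. Call a clause *positive*, an *implication* or *negative* if it has zero, one or two negated atoms, respectively.

In a positive clause we have $1\in U$ and $g\in V$. So the edges that define $U$ and $V$ lie on the path from $1$ to $g$, and there are only polynomially many positive clauses. We call their atoms *seeds*. Similarly, if a given $f$ violates a clause, then the two defining edges lie on the path from $f(y)$ to $gf(z)$. So all clauses violated by $f$ can be listed in polynomial time.

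**Closing a seed.** For a seed $\alpha$, start with the pointwise shortest $f$ that makes $\alpha$ true. While some implication is violated, lengthen one word just enough to make its conclusion true. Declare $\alpha$ *failed* if this is impossible, if some word becomes longer than $K$, if $f(y_0)\ne1$, or if a negative clause is violated. The process ends within $K|F|+1$ rounds.

Every atom that it makes true holds in each valid map that satisfies $\alpha$. So a failed seed is false in every valid map. For any other seed we obtain a map $f_\alpha$ that satisfies all implications and all negative clauses.

**Combining seeds.** Call two seeds $\alpha,\beta$ that did not fail *compatible* if two conditions hold. First, for each $y$, one of $f_\alpha(y)$ and $f_\beta(y)$ is a prefix of the other. Second, the pointwise longer map violates no negative clause.

We claim that a valid map exists if and only if some set of pairwise compatible seeds, none of them failed, contains an atom of every positive clause. Given a valid map, the seeds that it satisfies form such a set.

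Conversely, given such a set, let $f$ be the pointwise longest of the maps $f_\alpha$, or the constant map $1$ if the set is empty. An atom holds in $f$ exactly when it holds in one of the $f_\alpha$. So the implications hold. The negative clauses hold because each involves only two atoms, and the positive clauses hold by the choice of the set. Thus $f$ is valid.

Finding such a set of seeds is an instance of 2-SAT of polynomial size. ∎
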